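\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\des}{des}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The colored Eulerian descent algebra from points on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of Moynihan's formula for the factorizations of a colored permutation, counted by descents. The colored letters are placed on the circle $\R/r\Z$, where the descent number becomes a winding number. The formula then follows from $a(bx)=(ab)x$ by counting the preimages of one configuration.
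\end{abstract}

\maketitle

\section{The theorem and its known proofs}

Fix $n,r\ge1$. A \emph{letter} is a symbol $i_c$ with $1\le i\le n$ and \emph{color} $c\in\{0,\dots,r-1\}$. Colors are added modulo $r$. The letters are ordered by
\[
1_0<\dots<n_0<1_1<\dots<n_1<\dots<1_{r-1}<\dots<n_{r-1}.
\]
The \emph{colored permutation group} $G=G_{r,n}$ consists of the permutations of the letters that commute with the shift $i_c\mapsto i_{c+1}$. The product is composition, and we write $\pi(i)$ for $\pi(i_0)$. Following Steingr\'{\i}msson \cite{Ste}, an index $1\le i<n$ is a \emph{descent} of $\pi$ if $\pi(i)>\pi(i+1)$, and $n$ is a descent if $\pi(n)$ has nonzero color. Let $\des\pi$ be the number of descents.

\begin{theorem}[Moynihan {\cite[Theorem 4.1]{M}}]\label{main}
For every $\pi\in G$,
\[
\sum_{j,k\ge0}\binom{rjk+j+k+n-\des\pi}{n}s^jt^k
=\frac{\sum_{\sigma\tau=\pi}s^{\des\sigma}\,t^{\des\tau}}{(1-s)^{n+1}(1-t)^{n+1}}.
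\]
\end{theorem}

Put $\Omega_\pi(j)=\binom{j+n-\des\pi}{n}$. This is the coefficient of $s^j$ in $s^{\des\pi}/(1-s)^{n+1}$, so the theorem says exactly that
\begin{equation}\label{coef}
\Omega_\pi(rjk+j+k)=\sum_{\sigma\tau=\pi}\Omega_\sigma(j)\,\Omega_\tau(k)
\qquad\text{for all integers }j,k\ge0.
\end{equation}

\subsection*{Previous work}
The case $r=1$ is classical; see Gessel \cite{G}, Loday \cite{L}, Bayer and Diaconis \cite{BD}, and the account in Petersen \cite{P}. We know of two proofs for general $r$.

Moynihan \cite{Mth,M} develops colored posets and colored $P$-partitions, and proves a fundamental theorem for them. He computes the order polynomial of a chain by a sequence of recoloring bijections, and then compares barred zig-zag posets with barred chain posets.

Nakano and Sadahiro \cite{NS} obtain the same identity in their study of colored riffle shuffles; it is restated in \cite[\S3.2.1]{NS2}. (They order the nonzero colors in reverse. Negating all colors is an automorphism of $G$ that converts one convention into the other.) Theirs is the simpler of the two routes. A shuffle is encoded by a word of labels, and the identity follows from two facts. The first is a binomial count of the words that encode a given permutation, in terms of the descents of its inverse. The second is a composition law \cite[\S3.1]{NS}. To prove it, one word is rearranged along the other by the ``star map'' of Diaconis and Fulman \cite{DF}, and the two words are merged as digits in a mixed base. One then checks that this bijection produces the right underlying permutation and the right colors.

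\subsection*{What is new}
Our contribution is the proof in Section~\ref{proof}. Like the shuffle proof, it contains one binomial count. It needs no combinatorial composition law, and so it has no label words, tie-breaking rule, star map, or separate verification for colors. We map the letters to a circle so that changing color is a rotation. Colored permutations act on the source of such a map, and the integers $a\equiv1\pmod r$ act on its target. The two actions commute automatically, and this replaces the composition law.

Two ideas are borrowed from the uncolored case. Bayer and Diaconis \cite{BD} describe a riffle shuffle by applying $x\mapsto ax\bmod1$ to random points. We use the same map on a circle of length $r$, and we count the preimages of one configuration, so no probability is needed. Reading descents from the arcs between successive points is the idea behind Stanley's note \cite{Sta}. The proof does not use any result from the papers cited.

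\section{The proof}\label{proof}

A \emph{placement} is a map $x$ from the letters to the circle $\R/r\Z$ such that
\[
x(i_{c+1})=x(i_c)+1\qquad\text{for all }i,c.
\]
If $x$ is a placement, then so is the composite $x\pi=x\circ\pi$ for $\pi\in G$, and so is the multiple $ax$ for any integer $a\equiv1\pmod r$. Clearly $a(x\pi)=(ax)\pi$.

Call $x$ \emph{standard} if $x(i_c)=x_i+c$ for real numbers $0<x_1<\dots<x_n<1$. A standard placement lays the letters out along $(0,r)$ in increasing order, with those of color $0$ in $(0,1)$.

Call a placement $v$ \emph{generic} if it is injective and takes no integer value. Then, for each $i$, exactly one of the letters $i_0,\dots,i_{r-1}$ lands in the arc $(0,1)$. The placement $v\tau^{-1}$ is standard precisely when $\tau^{-1}(1),\dots,\tau^{-1}(n)$ are these $n$ letters, in their order along the arc. Hence
\begin{equation}\label{sort}
\text{a generic placement equals $u\tau$ for a unique standard $u$ and a unique $\tau\in G$.}
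\end{equation}

\begin{lemma}\label{count}
Let $a=rj+1$ with $j\ge0$ an integer, let $u$ be standard, and let $\pi\in G$. Then exactly $\Omega_\pi(j)$ standard placements $x$ satisfy $ax=u\pi$.
\end{lemma}

\begin{proof}
Let $y_i\in(0,r)$ represent $u(\pi(i))$ for $1\le i\le n$, and put $y_0=0$ and $y_{n+1}=1$. Setting $z_i=ax_i$, we must count the real sequences
\[
0=z_0<z_1<\dots<z_n<z_{n+1}=rj+1\qquad\text{with }z_i\equiv y_i\pmod r.
\]
For $0\le i\le n$, let $d_i=1$ if $i$ is a descent of $\pi$, and $d_i=0$ otherwise. The difference $y_{i+1}-y_i$ lies in $(-r,0)$ if $d_i=1$, and in $(0,r)$ if $d_i=0$. So the positive gaps with the required residues are
\[
z_{i+1}-z_i=y_{i+1}-y_i+r(d_i+e_i),\qquad e_i\in\{0,1,2,\dots\}.
\]
These gaps add up to $rj+1$ if and only if $e_0+\dots+e_n=j-\des\pi$. This equation has $\binom{j+n-\des\pi}{n}$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
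Put $a=rj+1$ and $b=rk+1$, so that $ab=r(rjk+j+k)+1$. Fix a standard placement $w$. By Lemma~\ref{count}, the left side of \eqref{coef} counts the standard $x$ with
\[
abx=w\pi.
\]
For such an $x$, the placement $bx$ is generic, because its multiple $a(bx)=w\pi$ is. By \eqref{sort}, we have $bx=u\tau$ for a unique standard $u$ and a unique $\tau\in G$. Given $bx=u\tau$, the equation $abx=w\pi$ is equivalent to $au=w\sigma$, where $\sigma=\pi\tau^{-1}$.

So we obtain each solution exactly once by choosing a factorization $\pi=\sigma\tau$, then a standard $u$ with $au=w\sigma$, and then a standard $x$ with $bx=u\tau$. By Lemma~\ref{count}, there are $\Omega_\sigma(j)$ choices of $u$, and for each of them $\Omega_\tau(k)$ choices of $x$. This proves \eqref{coef}.
\end{proof}

\begin{example}
Take $r=3$, $n=2$ and $a=b=4$, and record a placement by its values at $1_0$ and $2_0$. For $x=(0.42,\,0.79)$ we find, modulo $3$,
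\begin{align*}
4x&=(1.68,\,0.16)=u\tau, & u&=(0.16,\,0.68), & \tau&=2_1\,1_0,\\
4u&=(0.64,\,2.72)=w\sigma, & w&=(0.64,\,0.72), & \sigma&=1_0\,2_2.
\end{align*}
Accordingly $16x=(0.72,\,0.64)=w\pi$, where $\pi=\sigma\tau=2_0\,1_0$.
\end{example}

\section{Consequences}

For completeness we deduce the algebraic results of \cite{M}, by the usual argument given there. For $0\le d\le n$, let $C_d\in\Q[G]$ be the sum of the colored permutations with $d$ descents. Define a polynomial $\phi$ and elements $E_0,\dots,E_n\in\Q[G]$ by
\[
\phi(X)=\sum_{d=0}^n\binom{X+n-d}{n}C_d,
\qquad
\phi\Bigl(\frac{X-1}{r}\Bigr)=\sum_{i=0}^nE_iX^i.
\]

\begin{corollary}[Moynihan]
We have $\phi(X)\phi(Y)=\phi(rXY+X+Y)$. The $E_i$ are orthogonal idempotents with sum $1$, and they have the same span as the $C_d$. This span is therefore a commutative subalgebra of $\Q[G]$.
\end{corollary}

\begin{proof}
By \eqref{coef}, the first identity holds at all pairs of nonnegative integers, so it holds as an identity of polynomials. Substituting $(X-1)/r$ and $(Y-1)/r$ gives
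\[
\sum_{i,l}E_iE_lX^iY^l=\sum_iE_iX^iY^i.
\]
Thus $E_i^2=E_i$, and $E_iE_l=0$ for $i\ne l$. Also $\sum_iE_i=\phi(0)=C_0=1$. Each $E_i$ is a combination of the $C_d$. Conversely, for $0\le d\le n$, the element $\phi(d)$ is $C_d$ plus a combination of $C_0,\dots,C_{d-1}$. By induction on $d$, each $C_d$ is a combination of the $E_i$.
\end{proof}

This is the colored Eulerian descent algebra. It lies in the Mantaci--Reutenauer algebra \cite{MR}, which is spanned by the sums of the permutations with a given color sequence and given descents inside the monochromatic runs. Indeed, these data determine $\des\pi$.

The proof also gives a $q$-analogue, of a kind familiar for $r=1$ (see \cite{P}). If $\pi(i)$ has color $c_i$, put
\[
f(\pi)=\sum_{i=1}^nc_i+r\sum_{i\text{ a descent of }\pi}(n-i),
\qquad
\Phi_j(q)=\sum_{\pi\in G}q^{f(\pi)}\qbinom{j+n-\des\pi}{n}_{q^r}\pi.
\]
Here the Gaussian coefficient $\qbinom{m+n}{n}_q$ enumerates, by their sum, the multisets of $m$ elements of $\{0,\dots,n\}$. It is zero for $m<0$.

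\begin{proposition}
For all integers $j,k\ge0$, we have $\Phi_j(q)\,\Phi_k(q^{rj+1})=\Phi_{rjk+j+k}(q)$.
\end{proposition}

\begin{proof}
For standard $x$, let $h_a(x)=\sum_i\lfloor ax_i\rfloor$. In the proof of Lemma~\ref{count} we have $\lfloor y_i\rfloor=c_i$ and $ax_i=y_i+r\sum_{l<i}(d_l+e_l)$ for $1\le i\le n$. Therefore
\[
h_a(x)=f(\pi)+r\sum_{l=0}^n(n-l)e_l.
\]
So the sum of $q^{h_a(x)}$ over the standard solutions of $ax=u\pi$ is the coefficient of $\pi$ in $\Phi_j(q)$. In the proof of Theorem~\ref{main}, the numbers $u_i$ are the fractional parts of the numbers $bx_i$, in some order. Hence $h_{ab}(x)=h_a(u)+a\,h_b(x)$. Repeating that count with the weight $q^{h_{ab}(x)}$ gives the result.
\end{proof}

\end{document}
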